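# An equivalence theorem for boundary Schur–Weyl duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appel and Przeździecki constructed a right exact functor from modules over an orientifold KLR algebra to modules over a quantum affine symmetric pair subalgebra. We extend it to an arbitrary simple boundary module and prove that it is fully faithful for every strong datum. If the framing is trivial, or of size one in type A, it is exact, preserves simple modules, and is an equivalence onto a boundary Hernandez–Leclerc category. This can fail for framing of size two. We also prove that tensor K-matrices are rational, up to a scalar, on all pairs of simple modules.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra, $U=U_q(L\mathfrak g)$ its quantum loop algebra over $\Bbbk=\overline{\mathbb C(q)}$, and $B=U_q\mathfrak k\subset U$ a quantum symmetric pair subalgebra.

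### 1.1 Previous results

Appel and Przeździecki [AP] attach to a suitable family of $U$-modules a functor ${}^\theta F$ from modules over an orientifold KLR algebra to $B$-modules. Their main theorem says that ${}^\theta F$ exists, is right exact, and is compatible with the Kang–Kashiwara–Kim functor $F$. They expect it to give, after a localisation, an equivalence with a boundary Hernandez–Leclerc category. They also expect the framing to be trivial for generic parameters.

Much more is known about $F$:

- It is exact for quivers of type ADE [KKK].
- It preserves simple modules for strong duality data [KKOP].
- For data coming from Dynkin quivers, or more generally Q-data, it is an equivalence onto the Hernandez–Leclerc category $\mathcal C_Q$ [Fu, Na].

The boundary results of this kind that I know of concern quasi-split type AIII. They are the Schur duality of [F+] for the vector representation and the geometric constructions of simple modules in [SW, LSX]. Even for the vector representation, Buciumas [Bu, §1.2.3] notes that it is not known when the functor is an equivalence.

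Appel and Vlaar proved that simple $U$-modules are generically simple over $B$ [AV1]; see [ALPV] for an analogue using the Drinfeld coproduct. They also constructed tensor K-matrices [AV2]. For a general simple $B$-module, they left open the generic irreducibility of tensor products and the rationality of these K-matrices.

### 1.2 New results

Let $\mathcal C$ be the category of finite-dimensional type 1 $U$-modules, and $\mathcal M$ the category of finite-dimensional weight $B$-modules. For $V\in\mathcal C$, write $V_z$ for its spectral shift, $V^{(m)}$ for its $m$-th iterated dual ($m\in\mathbb Z$), and $\bar V$ for the twist of $V$ that occurs in the K-matrix. Precise conventions are in §2.

**Theorem A.** *Let $X\in\mathcal M$ and $V\in\mathcal C$ be simple. Then $X\otimes V_t$ is simple for all but finitely many $t\in\Bbbk^\times$. The tensor K-matrix is a scalar multiple of a rational intertwiner $\kappa_{X,V}(z):X\otimes V_z\to X\otimes\bar V_{1/z}$, and such an intertwiner is unique up to a scalar.*

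For an invertible matrix $g$ of rational functions, let $v(g)$ be the least order of vanishing of its entries at $z=1$. Put
$$\mathfrak d(g)=-v(g)-v(g^{-1})\ge0 .$$
This number is unchanged by scalar multiplication. For simple modules, let $\mathfrak d(V,W)$ be its value on the normalised R-matrix, as in [KKOP], and put $\mathfrak d_B(X,V)=\mathfrak d(\kappa_{X,V})$.

A **boundary datum** consists of a simple $M\in\mathcal M$, a finite set $J$ with an involution $\theta$, and real simple modules $V_i\in\mathcal C$ with $\bar V_i\cong V_{\theta i}$. Here *real* means that $V_i\otimes V_i$ is simple.

The graph $\Gamma$ of the datum has $\mathfrak d(V_i,V_j)$ edges between $i$ and $j$. Its **framing** is the following $\theta$-invariant function $\ell$ on $J$.

- If $i\ne\theta i$, then $\ell_i=\mathfrak d_B(M,V_i)$.
- If $i=\theta i$, then $\ell_i=0$ when the leading coefficient of $\kappa_{M,V_i}$ at $z=1$ is scalar, and $\ell_i=1+\frac12\mathfrak d_B(M,V_i)$ otherwise.

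In §4 we attach to every boundary datum an algebra $A=\bigoplus_nA_n$, completed tensor spaces $T_n$, and a functor
$$G:\operatorname{mod}A\to\mathcal M,\qquad G(N)=N\otimes_{A_n}T_n\quad(N\in\operatorname{mod}A_n).$$

In the setting of [AP], $M$ is the trivial module $\mathbf 1$, $\ell_i=\boldsymbol\lambda(i)+\boldsymbol\lambda(\theta i)$, and $G={}^\theta F$. There $\operatorname{mod}A$ consists of the finite-dimensional orientifold KLR modules on which the polynomial generators act nilpotently. We do not need their hypotheses (P3) and (Q4) on poles, or the irreducibility hypothesis in (Q2).

**Theorem B.** *Suppose that $\Gamma$ is a disjoint union of ADE diagrams and that $\ell$ vanishes on the components of type D and E. Suppose that, for each component $\Gamma'$ of type A, the sum of $\ell$ over the $\theta$-orbits in $\Gamma'\cup\theta\Gamma'$ is at most $1$. Then $G$ is exact.*

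Call the datum **strong** if $\Gamma$ is a disjoint union of ADE diagrams and, for all $i,j\in J$ and $m\ne0$,
$$\mathfrak d(V_i,V_j^{(m)})=\delta_{ij}\,\delta_{|m|,1},\qquad \mathfrak d_B(M,V_j^{(m)})=0. \tag{1.1}$$
The conditions on the $V_i$ alone say that they form a strong duality datum in the sense of [KKOP]. The condition on $M$ holds whenever the modules $M\otimes V_j^{(m)}$ are simple, since the leading coefficient of the K-matrix is then invertible.

The **boundary Hernandez–Leclerc category** $\mathcal H$ consists of all $B$-subquotients of the modules $M\otimes F(N)$, where $N$ is a finite-dimensional nilpotent KLR module. When $(V_i)$ comes from a Q-datum, these are the subquotients of $M\otimes V$ with $V\in\mathcal C_Q$, by [Fu, Na].

**Theorem C (main theorem).** *For every strong boundary datum the following hold.*

1. *$A_n$ is the algebra of all continuous $B$-endomorphisms of $T_n$, and $G$ is fully faithful.*
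2. *$G:\operatorname{mod}A\to\mathcal H$ has an exact right adjoint, which identifies $\operatorname{mod}A$ with a Serre quotient of $\mathcal H$. For simple $L$, the module $G(L)$ has a simple head, and this head determines $L$.*
3. *The following are equivalent: (i) $G$ is exact; (ii) $G$ preserves simple modules; (iii) $G$ is an equivalence onto $\mathcal H$.*
4. *These conditions hold under the hypotheses of Theorem B, and in particular whenever $\ell=0$.*
5. *When they hold, $B$ has dense image in $\operatorname{End}_{A_n}(T_n)$, and $\mathcal H$ is closed under extensions in $\mathcal M$ if and only if $\operatorname{Ext}^1_{\mathcal M}(M,M)=0$.*

Section 8 gives strong data with $\ell=0$ for every $\mathfrak g$, $B$ and $M$. It verifies the hypotheses for the bipartite example of [AP] in quasi-split type AIII with generic parameters. It also shows that the bound $1$ on the framing is sharp.

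For data that are not strong, such as the full $A_\infty$ datum of [AP], we prove only Theorem B. It applies to infinite $J$ block by block. We do not construct the localisation proposed in [AP]; for strong data none is needed.

The main idea is to realise the restriction functors of the KLR side inside $\mathcal M$, as kernels of tensor K-matrices.

## 2. Conventions and quoted results

We use the principal grading for spectral shifts. After conjugating $B$ by a shift, we assume that its parameters satisfy $\boldsymbol\gamma(\delta)=1$. As in [AP, §6.4], we use the twist $\psi=\omega\tau$, where $\omega$ is the Chevalley involution and $\tau$ is the diagram involution of $B$. Other admissible choices differ by a gauge transformation and a reparametrisation of $z$.

Put $\bar V=\psi^*V$ and $V^{(m+1)}=(V^{(m)})^*$. Then
$$\overline{V_z}=\bar V_{1/z},\qquad \overline{V^{(m)}}\cong\bar V^{(-m)},\qquad V^{(2)}\cong V_p,$$
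where $p\in\Bbbk^\times$ is not a root of unity.

A weight $B$-module is one with a type 1 weight decomposition for the Cartan elements $K_h\in B$. Ext groups are taken among weight modules. Since $B$ is a right coideal, $\mathcal C$ acts on $\mathcal M$ by exact functors, and
$$\operatorname{Ext}^r(Y\otimes V^{(m)},X)\cong\operatorname{Ext}^r(Y,X\otimes V^{(m+1)})\qquad(r=0,1). \tag{2.1}$$

We use the following known results. For (R1) and (R2), see [AP, §2] and [Ka].

**(R1)** The universal R-matrix gives invertible intertwiners $R_{V,W}(z):V\otimes W_z\to W_z\otimes V$ over $\Bbbk[[z]]$. They are natural, compatible with shifts, and satisfy the hexagon identities. Up to flipping tensor factors, $R_{\bar W,\bar V}$ equals $R_{V,W}$.

**(R2)** For simple $V,W$, such an intertwiner is unique up to a scalar, and $R_{V,W}=f_{V,W}\,r_{V,W}$. Here $f_{V,W}$ is a scalar series, and $r_{V,W}$ is rational and normalised on highest weight vectors. The $r_{V,W}$ satisfy unitarity and the Yang–Baxter equation. If $V$ is real, then $r_{V,V}(1)=\mathrm{id}$.

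The same normalisation is obtained from extremal vectors in any one Weyl chamber. Hence $f_{\bar W,\bar V}=f_{V,W}$. We also have $\mathfrak d(V,W)=\mathfrak d(W,V)=\mathfrak d(V^*,W^*)=\mathfrak d(\bar V,\bar W)$.

**(R3)** Fundamental modules are real. Every simple module is a quotient of a tensor product of fundamental modules having the same total highest weight [Ka]. If $L$ is real and $V$ is simple, then $L\otimes V$ has a simple head, isomorphic to the image of the leading coefficient of $r_{L,V}$ at $z=1$ [KKKO].

**(K)** [AV2, §6] For $X\in\mathcal M$ and $W\in\mathcal C$, the tensor K-matrix is an invertible $B$-intertwiner $K_{X,W}(z):X\otimes W_z\to X\otimes\bar W_{1/z}$ over $\Bbbk((z))$. It is natural, satisfies $K_{X,W_t}(z)=K_{X,W}(tz)$, and
$$K_{X\otimes V,W}=(1\otimes R_{\bar W,V})(K_{X,W}\otimes1)(1\otimes R_{V,W}). \tag{2.2}$$
In particular, it maps $X'\otimes W$ into $X'\otimes\bar W$ for every submodule $X'\subset X$.

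To study a rational matrix $g$ at $z=1$, we put $z=e^x$. Its *primitive multiple* is $x^{-v(g)}g$, and its *leading coefficient* is the value of this multiple at $x=0$. The primitive multiple is invertible over $\Bbbk[[x]]$ exactly when $\mathfrak d(g)=0$.

For simple $V,W\in\mathcal C$, put
$$\langle V,W\rangle=\sum_{m\in\mathbb Z}(-1)^{m+1}\mathfrak d(V,W^{(m)}).$$
The sum is finite because $p$ has infinite order. It is the invariant $-\Lambda^\infty$ of [KKOP]. For a strong datum, $(\langle V_i,V_j\rangle)$ is the Cartan matrix of $\Gamma$.

For $g:V\otimes W\to W\otimes V$, let $g^{\mathsf t}:W^*\otimes V\to V\otimes W^*$ be its partial transpose.

**Lemma 2.1.** *Let all modules below be simple objects of $\mathcal C$.*

(a) *If $\mathfrak d(V,W^*)=0$, then the leading coefficient of $r_{V,W}$ has invertible partial transpose.*

(b) *If $V$ is real and $\mathfrak d(V,V^*)=1$, then the primitive multiple of $r_{V,V^*}$ has one-dimensional cokernel over $\Bbbk[[x]]$.*

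(c) *If $\prod_sf_{N_s,W}^{\,b_s}$ is rational, with $b_s\in\mathbb Z$, then $\sum_sb_s\langle N_s,W\rangle=0$.*

*Proof.* Naturality for the evaluation map and the hexagon identity give $R_{V,W}^{\mathsf t}=R_{V,W^*}^{-1}$. This proves (a).

In (b), the primitive multiple $\rho$ has only the elementary divisors $1$ and $x$. Moreover, $x\rho^{-1}$ is a unit times $r_{V,V}^{\mathsf t}$. The latter takes the value $\mathrm{id}^{\mathsf t}=\mathrm{coev}\circ\mathrm{ev}$ at $x=0$, which has rank one. So $x$ occurs exactly once.

For (c), put $f=f_{V,W}$ and $g_m=f^{-(-1)^m}R_{V,W^{(m)}}$. Then $g_m^{\mathsf t}=g_{m+1}^{-1}$. Hence all $g_m$ are rational, and $\mathfrak d(V,W^{(m)})=-v(g_m)-v(g_{m-1})$. Up to constant changes of basis, $g_{2l}(z)=f(z)^{-1}f(p^lz)\,r_{V,W}(p^lz)$. Telescoping gives, for large $l$,
$$\langle V,W\rangle=v(g_{2l})-v(g_{-2l})=\operatorname{ord}_{z=1}\frac{f(p^lz)}{f(p^{-l}z)} .$$
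The right side is additive under products of series $f$, and it vanishes for rational $f$ and large $l$. ∎

## 3. Generic irreducibility and vanishing of extensions

The *rational hull* of a matrix $K$ over $\Bbbk((z))$ is the set of matrices $\phi(K)$, where $\phi:\Bbbk((z))\to\Bbbk(z)$ is $\Bbbk(z)$-linear. Its elements inherit every $\Bbbk(z)$-linear condition satisfied by $K$. Since $K$ lies in the $\Bbbk((z))$-span of its hull, the hull of an invertible matrix contains an invertible matrix.

The next lemma is a boundary version of the argument of [KKKO].

**Lemma 3.1.** *Let $X\in\mathcal M$ be simple, and let $V$ be real with $\mathfrak d(V,(\bar V)^*)=0$. Let $\kappa_0:X\otimes\bar V\to X\otimes V$ be the leading coefficient of a nonzero element $\phi(K_{X,\bar V})$ of the hull. Then every nonzero submodule $S\subset X\otimes V$ contains $\operatorname{Im}\kappa_0$. In particular, $\operatorname{Im}\kappa_0$ is simple.*

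*Proof.* The operator $K_{X\otimes V,\bar V}$ maps $S\otimes\bar V$ into $S\otimes V$. Expand it by (2.2), divide by the two scalars $f$, apply $\phi$, and take the leading coefficient of each factor. Since $r_{V,V}(1)=\mathrm{id}$, we get
$$(1\otimes\mathbf r)(S\otimes\bar V)\subset\kappa_0^{-1}(S)\otimes V,$$
where $\mathbf r$ is the leading coefficient of $r_{V,\bar V}$.

By Lemma 2.1(a), the maps $u\mapsto(1\otimes\xi)\mathbf r(u\otimes u')$, with $u'\in\bar V$ and $\xi\in V^*$, span $\operatorname{Hom}_\Bbbk(V,\bar V)$. Therefore $\kappa_0^{-1}(S)\supset X_0\otimes\bar V$, where $X_0$ is the smallest subspace with $S\subset X_0\otimes V$. This subspace is the image of the nonzero homomorphism $S\otimes V^{(-1)}\to X$ given by (2.1). Hence $X_0=X$. ∎

**Proof of Theorem A.** We use induction on the height of the highest weight of $V$. The case $V=\mathbf 1$ is clear. Otherwise (R3) shows that $V$ is a quotient of $L\otimes V'$, with $L$ fundamental and $V'$ simple of smaller height. Thus $V$ is the image of the leading coefficient $\mathbf r$ of $r_{L,V'}$.

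Choose an invertible $\kappa$ in the hull of $K_{X,\bar L}$. For all but finitely many $t$:

- $X'=X\otimes V'_t$ is simple;
- $\mathfrak d(L_t,(\overline{L_t})^*)=0$;
- $\kappa(1/t)$ and $r_{V',\bar L}(1/t^2)$ are defined and invertible.

By (2.2), the hull of $K_{X',\overline{L_t}}$ contains
$$(1\otimes r_{L,V'}(z))\,(\kappa(z/t)\otimes1)\,(1\otimes r_{V',\bar L}(z/t^2)).$$
Its leading coefficient is an isomorphism followed by $1\otimes\mathbf r$, so its image is $X\otimes V_t$. This module is simple by Lemma 3.1.

By Burnside's theorem at one such $t$, the operators of $B$ span $\operatorname{End}(X\otimes V_z)$ over $\Bbbk(z)$. Their commutant is therefore scalar over every extension field. Any invertible element of the hull of $K_{X,V}$ now serves as $\kappa_{X,V}$. ∎

For simple $X,W$, write $K_{X,W}=c_{X,W}\,\kappa_{X,W}$. Let $\equiv$ denote equality in $\Bbbk((z))^\times/\Bbbk(z)^\times$. If $V$ is simple and $X'$ is a composition factor of $X\otimes V$, then (2.2) gives
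$$c_{X',W}\equiv c_{X,W}\,f_{V,W}\,f_{\bar V,W}. \tag{3.1}$$
These classes play the role of the elliptic central characters of [EM].

**Lemma 3.2.** *If $X,Y\in\mathcal M$ are simple and $c_{X,W}\not\equiv c_{Y,W}$ for some simple $W$, then $\operatorname{Ext}^r(Y,X)=0$ for $r=0,1$.*

*Proof.* Clearly $X\not\cong Y$. Let $0\to X\to E\to Y\to0$ be exact. Choose $\phi$ with $\phi(c_{X,W})=1$ and $\phi(c_{Y,W})=0$. Then $\phi(K_{E,W})$ maps $E\otimes W_z$ into $X\otimes\bar W_{1/z}$, and it restricts to $\kappa_{X,W}$ on $X\otimes W_z$. So the sequence splits after tensoring with $W_t$, for almost all $t$. By adjunction, we get a map
$$s:Y\to E\otimes W_t\otimes W_t^*$$
lifting $1_Y\otimes\mathrm{coev}$.

Put $C=(W\otimes W^*)/\mathbf 1$. The composite $Y\to E\otimes C_t$ lands in $X\otimes C_t$. It suffices to show that $\operatorname{Hom}(Y,X\otimes C_t)=0$ for almost all $t$, because $s$ then lands in $E$ and splits the sequence.

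Let $N$ be a composition factor of $C$. If $N=\mathbf 1$, use $X\not\cong Y$. Otherwise $\dim N>1$, and both $X\otimes N_t$ and $Y\otimes N_t^{(-1)}$ are simple for almost all $t$. A nonzero map $Y\to X\otimes N_t$ and its adjoint would then both be isomorphisms. This gives both $\dim Y>\dim X$ and $\dim X>\dim Y$, a contradiction. ∎

**Lemma 3.3.** *Let $X,Y\in\mathcal M$ and $V\in\mathcal C$ be simple, with $\langle V,V\rangle\ne0$. Then $\operatorname{Ext}^r(Y,X\otimes V_t)=0$ for $r=0,1$ and all but finitely many $t$.*

*Proof.* An extension of weight modules is given by the off-diagonal blocks of the finitely many generators of $B$. These blocks satisfy linear equations over $\Bbbk[t^{\pm1}]$, and are taken modulo the image of a matrix over the same ring. So the dimension of $\operatorname{Ext}^1$ is constant outside a finite set of $t$. The same is true of Hom.

Suppose that one of these generic dimensions is nonzero. By Theorem A and Lemma 3.2, for almost all $t$ we have $c_{X\otimes V_t,W}\equiv c_{Y,W}$ for every simple $W$. Take two such values $t,t'$, and put $W=V_t$. Then (3.1) and Lemma 2.1(c) give
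$$\langle V_t,V_t\rangle+\langle\bar V_{1/t},V_t\rangle=\langle V_{t'},V_t\rangle+\langle\bar V_{1/t'},V_t\rangle .$$
The last three terms vanish if first $t$, and then $t'$, avoid suitable countable sets. Since $\Bbbk$ is uncountable, this contradicts $\langle V,V\rangle\neq0$. ∎

## 4. The algebra and the functor

Fix a boundary datum and $n\ge0$. Let $P=\Bbbk[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak m$ and fraction field $\mathbb F$.

For $\nu\in J^n$, put $V_\nu=V_{\nu_1}\otimes\dots\otimes V_{\nu_n}$. Let $T_\nu=M\otimes V_\nu\otimes P$, with the factor $V_{\nu_k}$ shifted by $e^{x_k}$. Put $T=T_n=\bigoplus_\nu T_\nu$, with its $\mathfrak m$-adic topology. Let $e_\nu$ be the projections, and put $\mathbf P=\bigoplus_\nu Pe_\nu$.

The Weyl group $\mathfrak W=\langle s_0,\dots,s_{n-1}\rangle$ of type $B_n$ acts on $P$ by signed permutations, with simple roots $\alpha_0=x_1$ and $\alpha_k=x_{k+1}-x_k$. It also acts on $J^n$, where $s_0$ applies $\theta$ to the first letter. We write $|w|$ for the length of $w$.

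Using $\bar V_i\cong V_{\theta i}$, regard $\kappa_{M,V_i}(e^x)$ as a map $\kappa_i(x)$ with target $M\otimes V_{\theta i}$. By Theorem A, $\kappa_{\theta i}(-x)\kappa_i(x)$ is scalar. We rescale by elements of $\Bbbk((x))$ so that it equals $1$. This is possible for $i=\theta i$ too: the scalar is then even, and every nonzero even series has the form $g(x)g(-x)$.

If $i=\theta i$ and the leading coefficient of $\kappa_i$ is scalar, this identity forces $\kappa_i$ to be regular with $\kappa_i(0)=\pm1$. We choose the sign $+$.

Following [AP], let $s_k$ act on $T\otimes_P\mathbb F$ as follows. On the $\nu$-component, first apply $\kappa_{\nu_1}(x_1)$ if $k=0$, or $r_{V_{\nu_k},V_{\nu_{k+1}}}(e^{\alpha_k})$ if $k>0$. Then apply $s_k$ to the coefficients.

These operators commute with $B$ and satisfy the Coxeter relations. Only the relation between $s_0$ and $s_1$ needs comment. It is the naturality of $K_{-,V_j}$ with respect to $\kappa_{M,V_i}(t)$, expanded by (2.2). The scalar factors on the two sides agree because $f_{\bar W,\bar V}=f_{V,W}$.

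By Dedekind's lemma, the operators $e_\nu w$ are linearly independent over $\mathbb F$. Define
$$A_n=\Big\{a\in\bigoplus_{\nu,w}\mathbb F\,e_\nu w\ :\ aT\subset T\Big\}.$$
The ring $P^{\mathfrak W}$ is central in $A_n$, so $A_n$ acts continuously on $T$. Let $\operatorname{mod}A_n$ be the category of finite-dimensional right modules, and put $G(N)=N\otimes_{A_n}T$.

Call $(k,\nu)$ *nil* if $s_k\nu=\nu$ and the matrix of $s_k$ on $T_\nu$ has scalar leading coefficient. That matrix is then congruent to $1$ modulo $\alpha_k$. Define $\tau_k\in A_n$ by
$$e_\nu\tau_k=\begin{cases}\alpha_k^{-1}e_\nu(s_k-1)&\text{if }(k,\nu)\text{ is nil},\\ \alpha_k^{d_k(\nu)}e_\nu s_k&\text{otherwise},\end{cases}$$
where $d_k(\nu)$ is the least integer making the operator regular. In the nil case, put $d_k(\nu)=-1$. Choose a reduced word for each $w$, and let $\tau_w$ be the corresponding product.

**Proposition 4.1.** *For any choice of reduced words, the $\tau_w$ form a basis of $A_n$ as a left $\mathbf P$-module and as a right $\mathbf P$-module.*

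This description by pole conditions is in the spirit of [GKV].

*Proof.* For $w=s_{k_1}\cdots s_{k_l}$, put $u_j=s_{k_1}\cdots s_{k_{j-1}}$ and $\gamma_j=u_j\alpha_{k_j}$. The $\gamma_j$ are the distinct positive roots $\gamma$ with $|s_\gamma w|<|w|$. We have
$$e_\nu\tau_w=c\,e_\nu w+\text{shorter terms},\qquad c=\prod_j\gamma_j^{\,d_{k_j}(u_j^{-1}\nu)}.$$

Let $a=\sum_yg_ye_\nu y\in A_n$, and let $w$ have maximal length in its support. It suffices to prove $g_w\in cP$. Subtraction and induction then give the left basis, and triangularity gives the right basis. Since $P$ is normal, we may check this at each height-one prime $\mathfrak p$.

Let $I\subset\mathfrak W$ consist of the elements congruent to the identity modulo $\mathfrak p$. Then $I=\{1,s_\gamma\}$ if $\mathfrak p$ is generated by a root $\gamma$, and $I=\{1\}$ otherwise.

For $y\notin Iw$, choose $h\in P$ with $y(h)\not\equiv w(h)\pmod{\mathfrak p}$. Replacing $a$ by $ah-y(h)a$ removes $y$ from the support and multiplies $g_w$ by a unit of $P_{\mathfrak p}$. So we may assume that $a$ is supported in $Iw$.

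Each $s_k$ maps $T_{\mathfrak q}$ bijectively onto $T_{s_k\mathfrak q}$, for every height-one prime $\mathfrak q\neq(\alpha_k)$. Suppose first that $\mathfrak p$ is none of the $(\gamma_j)$. Then $a=g_we_\nu w$, and $w:T_{w^{-1}\mathfrak p}\to T_{\mathfrak p}$ is bijective. Hence $g_w\in P_{\mathfrak p}=cP_{\mathfrak p}$.

Now let $\mathfrak p=(\gamma_j)$, and write $w=us_ku'$, with $s_k$ the $j$-th letter. Then $a=ubu'$, where
$$b=e_\mu(hs_k+h'),\qquad \mu=u^{-1}\nu,\qquad h=u^{-1}(g_w),\qquad h'\in\mathbb F.$$
The operator $a$ maps $T_{w^{-1}\mathfrak p}$ into $T_{\mathfrak p}$, because denominators can be chosen invariant under $w^{-1}Iw$. The operators $u,u'$ are bijective on the relevant localisations. Thus $b$ preserves $T_{(\alpha_k)}$. We must show that $h$ has order at least $d_k(\mu)$ along $\alpha_k$.

If $s_k\mu\ne\mu$, the two terms of $b$ act on different summands, and the claim is the definition of $d_k(\mu)$.

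If $s_k\mu=\mu$, let $\sigma$ be the matrix of $s_k$ on $T_\mu$. Apply $b$ to constant vectors and to their multiples by $\alpha_k$. This shows that $h\sigma+h'$ and $\alpha_k(-h\sigma+h')$ are regular. Hence $\alpha_kh\sigma$ is regular, which settles the nil case. In the other case, a pole of $h\sigma$ cannot be cancelled by the scalar $h'$, so $h\sigma$ is regular. ∎

In the setting of [AP], the $\tau_k$ are, up to units of $\mathbf P$, the operators by which the orientifold KLR generators act in [AP, §7.2]. So $A_n^{\mathrm{op}}$ is the completion of the sum of the orientifold KLR algebras of rank $n$, and $G={}^\theta F$.

Put $\Delta_\nu=e_\nu A_n/\mathfrak m e_\nu A_n$. Then $G(\Delta_\nu)=M\otimes V_\nu$.

**Corollary 4.2.** *Every simple $A_n$-module embeds in some $\Delta_\nu$.*

*Proof.* Let $w_0$ be the longest element and $\mu=w_0\nu$. Pair $a\in e_\nu A_n$ with $b\in A_ne_\mu$ by taking the coefficient of $\tau_{w_0}$ in $ab$, modulo $\mathfrak m$. On the bases $e_\nu\tau_u$ and $\tau_{u^{-1}w_0}e_\mu$, ordered by $|u|$, this pairing is triangular with nonzero diagonal. Hence
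$$\Delta_\nu\cong(A_ne_\mu/A_ne_\mu\mathfrak m)^*$$
as right modules. Every simple left module is a quotient of some $A_ne_\mu/A_ne_\mu\mathfrak m$. Now dualise. ∎

## 5. Restriction functors

In §§5–6 the datum is strong. Let $\mathcal S_n\subset\mathcal M$ be the Serre subcategory generated by the $M\otimes V_\nu$ with $\nu\in J^n$. Let $\mathcal S$ be the Serre subcategory generated by all the $\mathcal S_n$.

Let $W=V_j^{(m)}$ with $m\ne0$, so that $\bar W\cong V_{\theta j}^{(-m)}$. By (2.2), $K_{M\otimes V_\nu,W}$ is a scalar times a product of $2n+1$ rational factors. These are $\kappa_{M,W}$, the $r_{V_{\nu_k},W}$, and the $r_{\bar W,V_{\nu_k}}$. Up to flips, the last ones equal $r_{V_{\theta\nu_k},W}$.

Replace each factor by its primitive multiple. The product has nonzero determinant and, by naturality, respects every submodule of $M\otimes V_\nu$. So for each subquotient $X$ of $M\otimes V_\nu$, it induces an injective intertwiner
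$$\rho_{X,W}:X\otimes W_{e^x}[[x]]\to X\otimes\bar W_{e^{-x}}[[x]].$$
By the snake lemma, $\operatorname{coker}\rho_{X,W}$ is a subquotient of $\operatorname{coker}\rho_{M\otimes V_\nu,W}$.

If $|m|\ge2$, every factor is invertible by (1.1). Setting $x=0$ gives
$$X\otimes V_j^{(m)}\cong X\otimes V_{\theta j}^{(-m)}\qquad(|m|\ge2). \tag{5.1}$$

If $m=1$, there is one non-invertible factor for each equality $\nu_k=j$ and one for each equality $\theta\nu_k=j$. By Lemma 2.1(b), each of these R-matrices has a one-dimensional, hence trivial, cokernel. Write $\nu\setminus k$ for $\nu$ with its $k$-th letter removed. Then, in the Grothendieck group,
$$[\operatorname{coker}\rho_{M\otimes V_\nu,V_j^*}]=\sum_k(\delta_{\nu_k,j}+\delta_{\theta\nu_k,j})\,[M\otimes V_{\nu\setminus k}]. \tag{5.2}$$

**Lemma 5.1.** *We have $\mathcal S=\bigoplus_n\mathcal S_n$. Moreover, for $X,Y\in\mathcal S$,*
$$\operatorname{Ext}^r(Y,X\otimes V_j^{(m)})=0\qquad(m<0,\ r=0,1).$$

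*Proof.* By (3.1), a simple $X\in\mathcal S_n$ satisfies $c_{X,W}\equiv c_{M,W}\prod_jf_{V_j,W}^{\,b_j}$, with $\sum_j b_j=2n$. The Cartan matrix of $\Gamma$ is nondegenerate, so by Lemma 2.1(c) these classes determine $(b_j)$. Lemma 3.2 now gives the first claim.

For the second claim we may assume that $X,Y$ are simple. For $m\le-1$, alternate (2.1) and (5.1):
$$\begin{aligned}\operatorname{Ext}^r(Y,X\otimes V_j^{(m)})&\cong\operatorname{Ext}^r(Y\otimes V_j^{(m-1)},X)\cong\operatorname{Ext}^r(Y\otimes V_{\theta j}^{(1-m)},X)\\&\cong\operatorname{Ext}^r(Y,X\otimes V_{\theta j}^{(2-m)})\cong\operatorname{Ext}^r(Y,X\otimes V_j^{(m-2)}).\end{aligned}$$
Thus the group is unchanged when $V_j^{(m)}$ is shifted by $p^{-l}$, for any $l\ge0$. Since $\langle V_j^{(m)},V_j^{(m)}\rangle=2$, it vanishes by Lemma 3.3. ∎

We now allow modules that are unions of objects of $\mathcal M$. Let $\mathcal S^\perp$ consist of those $Q$ with $\operatorname{Hom}(Y,Q)=\operatorname{Ext}^1(Y,Q)=0$ for all $Y\in\mathcal S$. This class is closed under extensions. It is also closed under directed unions, since any extension of $Y$ contains a finite-dimensional submodule mapping onto $Y$.

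For $W\in\mathcal C$, put $W^\circ=W_{e^x}((x))/W_{e^x}[[x]]$. This is a union of iterated self-extensions of $W$.

**Proposition 5.2.** *For $X\in\mathcal S$, the module $X\otimes(V_j^*)^\circ$ has a submodule $\mathsf E_jX\in\mathcal S$ with quotient in $\mathcal S^\perp$. This defines an exact functor $\mathsf E_j:\mathcal S\to\mathcal S$. If $X$ is a subquotient of $M\otimes V_\nu$, then $\mathsf E_jX\cong\operatorname{coker}\rho_{X,V_j^*}$.*

*Proof.* Such a submodule is necessarily the largest submodule lying in $\mathcal S$. It is therefore unique and functorial.

If $X$ is a subquotient of $M\otimes V_\nu$, then $\rho_{X,V_j^*}$ is invertible over $\Bbbk((x))$. The snake lemma gives
$$0\to\operatorname{coker}\rho_{X,V_j^*}\to X\otimes(V_j^*)^\circ\to X\otimes(V_{\theta j}^{(-1)})^\circ\to0 .$$
The first term lies in $\mathcal S$ by (5.2), and the last lies in $\mathcal S^\perp$ by Lemma 5.1. This covers all simple $X$.

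Now let $0\to X'\to X\to X''\to0$ be exact, and suppose that the claim holds for $X'$ and $X''$, with quotients $Q',Q''\in\mathcal S^\perp$. In $(X\otimes(V_j^*)^\circ)/\mathsf E_jX'$, the preimage of $\mathsf E_jX''$ is an extension of $\mathsf E_jX''$ by $Q'$. It therefore splits.

Let $\mathsf E_jX$ be the preimage in $X\otimes(V_j^*)^\circ$ of a complement to $Q'$. Then
$$0\to\mathsf E_jX'\to\mathsf E_jX\to\mathsf E_jX''\to0$$
is exact, and the quotient by $\mathsf E_jX$ is an extension of $Q''$ by $Q'$. Induction on length proves both existence and exactness. ∎

Put $\mathsf E=\bigoplus_j\mathsf E_j$. By (5.2),
$$[\mathsf E^n(M\otimes V_\nu)]=2^nn!\,[M]=|\mathfrak W|\,[M]\qquad(\nu\in J^n). \tag{5.3}$$

The residue pairing identifies $(V_j^*)^\circ$ with the continuous dual of $(V_j)_{e^x}[[x]]$. Write $\operatorname{Hom}^c$ for continuous homomorphisms. For $X,Y\in\mathcal S$ we obtain
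$$\operatorname{Hom}_B^c\big(Y\otimes(V_j)_{e^x}[[x]],X\big)=\operatorname{Hom}_B\big(Y,X\otimes(V_j^*)^\circ\big)=\operatorname{Hom}_B(Y,\mathsf E_jX).$$
Iterating gives, naturally in $X\in\mathcal S_n$,
$$H(X):=\operatorname{Hom}_B^c(T_n,X)\cong\operatorname{Hom}_B(M,\mathsf E^nX). \tag{5.4}$$
Thus $H(X)$ is a finite-dimensional right $A_n$-module, and $H$ is right adjoint to $G$.

**Lemma 5.3.** *If $X$ is a nonzero submodule of $M\otimes V_\nu$, with $\nu\in J^n$, then $\mathsf E^nX\ne0$.*

*Proof.* We use induction on $n$, the case $n=0$ being clear. Put $j=\nu_n$ and $Y=M\otimes V_{\nu\setminus n}$. The inclusion gives a nonzero map $g:X\otimes V_j^{(-1)}\to Y$.

Let $\rho_0$ be the value of $\rho_{X,V_{\theta j}^*}$ at $x=0$. By (2.1), (5.1) and Lemma 5.1, the map $g\rho_0$ lies in
$$\operatorname{Hom}(X\otimes V_{\theta j}^{(1)},Y)\cong\operatorname{Hom}(X,Y\otimes V_{\theta j}^{(2)})\cong\operatorname{Hom}(X,Y\otimes V_j^{(-2)})=0 .$$
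So $g$ factors through $\operatorname{coker}\rho_0$, which is a quotient of $\mathsf E_{\theta j}X$. Hence $\mathsf EX$ maps onto a nonzero submodule of $Y$. Induction and the exactness of $\mathsf E$ finish the proof. ∎

## 6. Proof of Theorem C

Part 4 follows from part 3 and Theorem B, which is proved independently in §7.

The modules $T_\nu/\mathfrak m^rT_\nu$ have the form $M\otimes F(N)$, and every $M\otimes F(N)$ is a quotient of a finite sum of them. By Lemma 5.1, $\mathcal H=\bigoplus_n\mathcal H_n$, where $\mathcal H_n$ consists of the subquotients of such sums with $\nu\in J^n$. We may therefore fix $n$.

**Step 1: the centraliser.** Fix $\nu$, and consider the functor
$$L\mapsto\mathsf E^n(L\otimes_PT_\nu)$$
on $P$-modules of finite length. It is exact and, by (5.3), multiplies dimensions by $|\mathfrak W|\dim M$. It therefore equals $L\otimes_PQ$, where
$$Q=\varprojlim_r\mathsf E^n(T_\nu/\mathfrak m^rT_\nu)$$
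is $P$-free of rank $|\mathfrak W|\dim M$ and carries a commuting $B$-action.

By (5.4),
$$Q_0:=\operatorname{Hom}_B(M,Q)=\operatorname{Hom}_B^c(T,T_\nu).$$
This contains $e_\nu A_n$, which has rank $|\mathfrak W|$. The evaluation map $M\otimes Q_0\to Q$ is injective because $M$ is simple and $\Bbbk$ is algebraically closed. Comparing ranks, its cokernel is torsion, and so is $Q_0/e_\nu A_n$.

Since $Q$ is torsion-free, $\operatorname{Ann}_BM$ annihilates $Q$. As $B/\operatorname{Ann}_BM=\operatorname{End}_\Bbbk M$, it follows that $Q=M\otimes Q_0$.

Every element of $Q_0$ lies in $\mathbb F\,e_\nu A_n$ and preserves $T$, so it lies in $e_\nu A_n$. Therefore $A_n=\operatorname{End}_B^c(T)$, and
$$\mathsf E^n(L\otimes_PT_\nu)=M\otimes(L\otimes_Pe_\nu A_n). \tag{6.1}$$

**Step 2: full faithfulness.** By (6.1) and the exactness of $\mathsf E$, the module $\mathsf E^nX$ is a direct sum of copies of $M$ for every $X\in\mathcal H_n$. By (5.4), $H$ is exact on $\mathcal H_n$.

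Equation (6.1) also says that the unit $N\to HG(N)$ is an isomorphism for $N=L\otimes_Pe_\nu A_n$. Every $N\in\operatorname{mod}A_n$ is a quotient of $N\otimes_{\mathbf P}A_n$, so it has a presentation by sums of such modules. Since $HG$ is right exact, the unit is always an isomorphism. Hence $G$ is fully faithful, which completes part 1.

An exact functor with a fully faithful left adjoint is a Serre quotient functor. This gives the first claim of part 2.

Let $L$ be simple. By adjunction, $H$ kills no nonzero quotient of $G(L)$. Since $HG(L)=L$, it kills every proper submodule, and hence their sum. So $G(L)$ has a unique maximal submodule, and $H(\operatorname{hd}G(L))=L$. This proves part 2.

**Step 3: the equivalent conditions.** Suppose that $G$ is exact, and let $L$ be simple. By Corollary 4.2, $G(L)$ embeds in some $M\otimes V_\nu$. By Lemma 5.3, $H$ kills no nonzero submodule of $G(L)$. It kills every proper submodule by Step 2, so $G(L)$ is simple.

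Suppose that $G$ preserves simple modules. By right exactness, every composition factor of $M\otimes V_\nu=G(\Delta_\nu)$ has the form $G(L)$ with $L$ simple. So $H$ kills no nonzero object of $\mathcal H_n$. It kills the kernel and cokernel of the counit $GH(X)\to X$, so the counit is an isomorphism.

Finally, an equivalence onto $\mathcal H$ is exact. This proves part 3.

**Step 4: density and extensions.** Assume the conditions of part 3. Let $I$ be a power of the maximal ideal of $P^{\mathfrak W}$. Put $A'=A_n/IA_n$ and $T'=T/IT=G(A')$, and let $B'$ be the image of $B$ in $\operatorname{End}_\Bbbk T'$.

Every finite-dimensional $B'$-module is a subquotient of a direct sum of copies of $T'$. So $G$ restricts to an equivalence from $\operatorname{mod}A'$ to the finite-dimensional $B'$-modules. Morita's theorem gives $B'=\operatorname{End}_{A'}(T')$. This is the asserted density.

If $\operatorname{Ext}^1(M,M)=0$, then $\mathcal S_0$ is semisimple, so $H$ is exact on all of $\mathcal S_n$ by (5.4). The counit argument of Step 3 then gives $\mathcal H=\mathcal S$. Conversely, $\mathcal H_0$ is semisimple, so it contains no nonsplit self-extension of $M$. This proves part 5. ∎

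## 7. Proof of Theorem B

The idea of deducing exactness from finite global dimension is due to [KKK]. For related global dimension results with trivial framing, see [Pr].

**It suffices to show that simple $A_n$-modules have projective dimension at most $n$.** Let $\zeta_1,\dots,\zeta_n$ be the elementary symmetric polynomials in the $x_k^2$. They are central, annihilate every simple module $L$, and form a regular sequence on $T$. Put $T^j=T/(\zeta_1,\dots,\zeta_j)T$. The long exact sequences give surjections
$$\operatorname{Tor}_{j+1}(L,T^j)\twoheadrightarrow\operatorname{Tor}_j(L,T^{j-1}).$$
So $\operatorname{Tor}_{n+1}(L,T^n)=0$ implies $\operatorname{Tor}_1(L,T)=0$, and $G$ is exact.

**Reduction to one set $\Gamma'\cup\theta\Gamma'$** (compare [PR]). Let $\Omega_1,\dots,\Omega_s$ be these sets. R-matrices between letters from different sets are regular and invertible at $z=1$. So the shuffle that sorts a word by set, preserving the order within each set, gives an isomorphism between the corresponding idempotents of $A_n$.

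Conjugating $e_\nu\tau_k$ by these shuffles gives either an idempotent or the corresponding generator for one $\Omega_a$, acting in its own group of variables. By Proposition 4.1, the corner algebra for words in $\Omega_1^{n_1}\times\dots\times\Omega_s^{n_s}$ is thus the completed tensor product of the algebras for the $\Omega_a$. The algebra $A_n$ is Morita equivalent to the product of these corners. Projective resolutions can be tensored, so we may assume that $J=\Gamma'\cup\theta\Gamma'$.

If $i$ and $j$ are both fixed by $\theta$, then $v(r_{V_i,V_j})=v(r_{V_j,V_i})$, so $\mathfrak d(V_i,V_j)$ is even. Hence two fixed vertices are never adjacent. An involution of a diagram of type D or E fixes the branch vertex and one of its neighbours. So a $\theta$-stable component is a path reversed by $\theta$.

**Types D and E.** Here $\Gamma'\ne\theta\Gamma'$ and $\ell=0$. In any word, move the leftmost letter from $\theta\Gamma'$ to the first position and apply $\tau_0$. Each of these steps is invertible.

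Repeating this shows that $A_n$ is Morita equivalent to its corner for words in $\Gamma'$. By Proposition 4.1, that corner is the completed KLR algebra of $\Gamma'$. KLR algebras of finite type and height $n$ have global dimension $n$ [Mc]. Completion is flat, so the required bound follows.

**Type A.** Choose an injection $\xi:J\to\Bbbk$ such that $\xi(\theta i)=-\xi(i)$, and such that $i,j$ are adjacent exactly when $\xi(i)-\xi(j)=\pm1$. Let $y_a$ act on $T_\nu$ by $x_a+\xi(\nu_a)$. Put $\tilde\alpha_0=y_1$ and $\tilde\alpha_k=y_{k+1}-y_k$.

Set $c_k=1$ for $k>0$. If some $i$ has $\ell_i=1$, set $c_0=-\xi(i)$. Otherwise choose $c_0\notin\xi(J)\cup\{0\}$.

We may rescale the R-matrices and K-matrices by signed powers $g_{ij}(x)$ and $g_i(x)$ of $x$, subject to
$$g_{ii}=1,\qquad g_{ij}(x)g_{ji}(-x)=1,\qquad g_{ij}=g_{\theta j,\theta i},\qquad g_i(x)g_{\theta i}(-x)=1,$$
with $g_i=1$ for fixed $i$. This preserves the Coxeter relations and the algebra $A_n$. It lets us reverse a $\theta$-orbit of arrows, and move a pole from $\kappa_i$ to $\kappa_{\theta i}$. We can therefore arrange that, on every $T_\nu$,
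$$\frac{\tilde\alpha_k+c_k}{\tilde\alpha_k}=(\text{a unit})\cdot\alpha_k^{d_k(\nu)} .$$
It follows that
$$t_k:=s_k+c_k\tilde\alpha_k^{-1}(s_k-1)\ \in\ \mathbf P^\times\tau_k+\mathbf P .$$

These are the standard formulas for the generators $t_k,y_a$ of Lusztig's graded Hecke algebra $\mathbb H$ of type $B_n$ [Lu]. By Proposition 4.1, $A_n=\bigoplus_w\mathbf Pt_w$. So $A_n$ is the completion of $\mathbb H$ at the finitely many central characters in $\xi(J)^n/\mathfrak W$.

The associated graded algebra of $\mathbb H$ is $\Bbbk[y_1,\dots,y_n]\rtimes\mathfrak W$, which has global dimension $n$. Hence $\mathbb H$ has global dimension at most $n$, and flatness of completion finishes the proof. ∎

## 8. Examples and sharpness

### 8.1 All types

Let $\mathfrak g$, $B$ and $M$ be arbitrary. Let $(L_a)$ be a strong duality datum, for example one coming from a Q-datum [KKOP]. Put $V_a=(L_a)_t$ and $V_{\theta a}=\overline{V_a}$.

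For $t$ outside a countable set, $\mathfrak d(V_a,V_{\theta b}^{(m)})=0$ for all $a,b,m$. By Theorem A, we may also assume that all the modules $M\otimes V_j^{(m)}$ are simple. The datum is then strong with $\ell=0$, so $G$ is an equivalence onto $\mathcal H$.

### 8.2 Connected quivers in type AIII

Let $\mathfrak g=\mathfrak{sl}_N$ with $N\ge3$, and let $B$ be quasi-split with $\tau(a)=-a$ for $a\in\mathbb Z/N$. It is generated by the elements $K_aK_{-a}^{-1}$ and
$$B_a=F_a+\gamma_aE_{-a}K_a^{-1}+\sigma_aK_a^{-1}.$$
Here $\gamma_a\neq0$, and $\sigma_a=0$ unless $a=-a$. Fix all parameters except $\sigma_0$.

**Proposition 8.1.** *If $V\in\mathcal C$ is simple over $U_q(\mathfrak{sl}_N)$, then it is simple over $B$ for all but finitely many $\sigma_0$.*

*Proof.* Replace $B_0$ by $\sigma_0^{-1}B_0$. Generating $\operatorname{End}_\Bbbk V$ is a Zariski open condition on $\sigma_0^{-1}$. So it suffices to check it for the algebra $D$ obtained at $\sigma_0^{-1}=0$. This algebra contains $K_0^{\pm1}$.

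Suppose that $K_{a-1}\in D$, where $1\le a\le N/2$. Conjugation by $K_{a-1}$ has distinct eigenvalues on the terms present in $B_a$, so each term lies in $D$. The same holds for $B_{-a}$, using $K_{1-a}\in D$. Thus $F_a$ and $E_aK_a^{-1}$ lie in $D$, as do their counterparts for $-a$. The identity
$$E_aK_a^{-1}F_a-q^2F_aE_aK_a^{-1}=q^2\,\frac{1-K_a^{-2}}{q-q^{-1}}$$
gives $K_a^{-2}\in D$. On a type 1 module, $K_a$ is a polynomial in $K_a^{-2}$, so $K_a\in D$. By induction, $D$ contains the image of $U_q(\mathfrak{sl}_N)$. ∎

Fundamental modules and their duals satisfy this hypothesis. Theorem C therefore gives the following.

**Corollary 8.2.** *Let $(V_i)$ be a strong duality datum of fundamental modules with $\bar V_i\cong V_{\theta i}$, and let $M=\mathbf 1$. For $\sigma_0$ outside a countable set, the framing vanishes and the boundary Schur–Weyl functor is an equivalence onto $\mathcal H$.*

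This applies to the bipartite datum of [AP, §6.6], which comes from a Dynkin quiver $Q$. In that case $\mathcal H$ consists of all $B$-subquotients of objects of $\mathcal C_Q$. It also applies to the symmetric intervals of fewer than $N$ vertices in the $A_\infty$ datum of [AP, §6.5].

### 8.3 Failure for framing two

Let $\mathfrak g=\mathfrak{sl}_4$, and let $B$ be arbitrary. Let $L_1,L_2,L_3$ be consecutive shifts of the vector representation, forming the strong duality datum of type $A_3$. Shift all three by a common parameter as in §8.1.

Take $M=(L_1\otimes L_3)|_B$, which is simple by Theorem A. Take $J=\{i,\theta i\}$, with $V_i=L_2$ and $V_{\theta i}=\bar L_2$.

By (2.2), $\kappa_{M,L_2^{(m)}}$ is a product of factors with $\mathfrak d=0$, except for two factors with $\mathfrak d=1$ when $m=0$. We also have $\mathfrak d_B(M,\bar W)=\mathfrak d_B(M,W)$, by the uniqueness in Theorem A. So the datum is strong and $\ell_i\le2$.

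The module $\Delta_i$ has dimension two. But $G(\Delta_i)=L_1\otimes L_3\otimes L_2$ already has length four over $U$, with one factor for each division of $\{1,2,3\}$ into segments. So the right exact functor $G$ does not preserve simple modules.

By Theorem C, $G$ is fully faithful but is neither exact nor an equivalence onto $\mathcal H$. Theorem B then forces $\ell_i=2$. Thus, for general $M$, the bound on the framing cannot be raised.
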